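\documentclass[10pt,letterpaper,twocolumn]{article}

\usepackage[margin=1in,columnsep=0.23in]{geometry}
\usepackage[american]{babel}
\usepackage{natbib}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Quantum Speedups for Graph Collision\\ and DNF Formulas of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-DNF formula on $n$ variables can be evaluated with $O(n^{k/(k+1)})$ quantum queries. The bound is two decades old, and it is tight for the analogous problem over large alphabets. We ask whether it is tight for Boolean variables, and prove that it is not for any $k \geq 2$: every $k$-DNF formula can be evaluated with $\tO(n^{k/(k+1)-\epsilon})$ queries, where $\epsilon > 0$ depends only on $k$. The case $k = 2$ is the graph collision problem, whose exponent was very recently lowered from $2/3$ to $11/17$. We lower it further to $9/14$. Our algorithms first query the input until few correlations remain among the variables. The remaining correlations then yield a cover of the possible solutions by small rectangles, over which we run quantum search.
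\end{abstract}

\section{Introduction}

Many search problems ask whether some $k$ of the $n$ input positions satisfy a given condition. In element distinctness two positions must hold equal values, and in $k$-sum the values at $k$ positions must add up to zero. Whatever the condition, the quantum walk of \cite{Ambainis07} solves the problem with $O(n^{k/(k+1)})$ queries \citep{Childs05}. This cannot be improved in general, since $k$-sum needs that many queries over an alphabet of size $n^k$ \citep{Belovs13}.

When the positions hold single bits, the task is to evaluate a known $k$-DNF formula on an unknown assignment. For $k = 2$ it is equivalent to \emph{graph collision}: given a graph and query access to a marking of its vertices, decide whether some edge has both ends marked. \cite{Magniez07} introduced this problem as a step in triangle finding and solved it with $O(n^{2/3})$ queries. Better bounds followed for special graphs \citep{Belovs12,Gavinsky12,Ambainis13}, and \cite{Gavinsky12} suggested that progress on graph collision might carry over to $k$-DNF formulas. The general bound stood until the recent work of \cite{Cornelissen26}, who gave an algorithm with $\tO(n^{11/17})$ queries and a lower bound of $\Omega(\sqrt{n \log n})$. For $k \geq 3$ we know of no earlier improvement on the exponent $k/(k+1)$.

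Is there any $k \geq 2$ for which Boolean inputs are as hard as inputs over a large alphabet? We will show that there is none. For graph collision we give an algorithm with $\tO(n^{9/14})$ queries, improving the exponent from $0.647\ldots$ to $0.642\ldots$. For each $k \geq 3$ we give an algorithm with $\tO(n^{k/(k+1)-\epsilon})$ queries, where $\epsilon = (9k)^{-(k+1)}$. By the polynomial method \citep{Beals01}, the same bounds hold for the approximate degree of $k$-DNF formulas. For fixed $k$ this improves the bound $O(n^{k/(k+1)})$ of \cite{Sherstov18}.

Our starting point is an idea that \cite{Harviainen23} used for learning Bayesian networks. They cover the candidate solutions by structured families, each of which can be processed faster than its members one by one, and apply quantum search to the cover. We cover the edges of a graph by small rectangles. \cite{Ambainis13} searched over a related cover in graphs of small treewidth. The obstacle in general is that a graph need not have any useful cover.

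We therefore let the cover depend on the input. By the minimax principle, we may assume that inputs without a collision come from a known distribution. We query the input until no single variable says much about the others, as in correlation rounding \citep{Montanari08,Barak11,Raghavendra12}. Vertices that are then unlikely to be marked can be handled by a quantum walk that exploits sparsity, following \cite{Belovs12}. For any other vertex, the neighbors must be positively correlated on average, because they are all unmarked whenever that vertex is marked. This variance argument is akin to the spectral bounds on independent sets \citep{Lovasz79}. As each variable is correlated with only a few others, the neighborhoods cluster, and the clusters form our cover. For $k \geq 3$ we add a counting step in the spirit of the container method \citep{Kleitman82,Balogh15,Saxton15} and of spread families \citep{Alweiss21}.

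Section~\ref{se:pr} fixes the model and recalls the quantum routines we need. Section~\ref{se:rare} deals with solutions that contain a rarely marked part. Section~\ref{se:cover} builds the cover and derives the bound for graph collision, and Section~\ref{se:k} treats $k \geq 3$. Section~\ref{se:cm} lists what remains open.

\section{Preliminaries}
\label{se:pr}

Throughout, $k \geq 2$ is a constant and $n$ is sufficiently large. Hidden constants may depend on $k$, and $\tO$ also hides factors polylogarithmic in $n$.

\subsection{The Collision Problem}

Let $N$ be a set of $n$ \emph{variables} and $x \in \{0,1\}^N$ an \emph{input}. For $S \subseteq N$ write
\[
	x_S := \prod_{v \in S} x_v\,,
\]
and call $S$ \emph{marked} if $x_S = 1$. An instance of \emph{$k$-collision} is specified by a known family $E$ of $k$-subsets of $N$, the \emph{edges}. The input is \emph{positive} if some edge is marked and \emph{negative} otherwise. The task is to decide which is the case. Graph collision is $2$-collision.

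A $k$-DNF formula reduces to $k$-collision on $2n + k$ variables: take one variable per literal, and pad short terms with variables fixed to $1$. With one variable per position and letter, the same reduction applies to any function over a constant-size alphabet whose $1$-inputs have certificates of size at most $k$.

\subsection{Quantum Queries and Priors}

We count only queries to $x$. An algorithm has \emph{bounded error} if it is correct with probability at least $2/3$ on every input. We tacitly repeat subroutines $O(\log n)$ times so that their errors are negligible.

A \emph{prior} is a distribution on the negative inputs. Call an algorithm \emph{safe} if it accepts every positive input with probability at least $3/4$. We use the minimax principle of \cite{Yao77} in the following form.

\begin{proposition}\label{prop:minimax}
Suppose that for every prior $\mu$ some safe $T$-query algorithm accepts $x \sim \mu$ with probability at most $1/4$. Then the instance admits a bounded-error $T$-query algorithm.
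\end{proposition}
\begin{proof}
Represent a safe $T$-query algorithm by its vector of acceptance probabilities on the negative inputs. These vectors form a convex set, since algorithms can be mixed. By the minimax theorem, the closure of this set contains a vector with all entries at most $1/4$. So the set contains one with all entries at most $1/3$.
\end{proof}

Conditioning the prior on the values read so far gives a \emph{posterior} $\nu$, which is again a distribution on negative inputs. We write $p(S) := \Pr_\nu[x_S = 1]$ and $p_v := p(\{v\})$. Note that $p(e) = 0$ for every edge $e$. Accepting never harms safety, so our algorithms accept whenever they exceed a budget or see an event of prior probability zero.

\subsection{Quantum Search}

Grover's algorithm searches $m$ items with $O(\sqrt{m})$ queries \citep{Grover96}. We need to search over subproblems whose costs vary and depend on the input.

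A \emph{weighted tree} is a decision tree with positive weights on its arcs, in which no path queries a variable twice. At each internal node on its path, an input $x$ takes one arc and declines the other. Let $\alpha(x)$ be the sum of the reciprocal weights of the taken arcs, and $\beta(x)$ the sum of the weights of the declined arcs.

\begin{theorem}[after {\cite{Beigi20}, \cite{Cornelissen22}}]\label{thm:tree}
Each of the following tasks admits a bounded-error algorithm with $O(\sqrt{\alpha\beta})$ queries.
\begin{itemize}
\item[(a)] Given a weighted tree with $\alpha(x) \leq \alpha$ and $\beta(x) \leq \beta$ for all $x$, find the leaf reached by $x$.
\item[(b)] Given weighted trees $T_1, \ldots, T_m$ with $\alpha_i(x) \leq \alpha$ for all $i$ and $x$, accept if some tree accepts $x$, and reject if all trees reject $x$ and $\sum_i \beta_i(x) \leq \beta$.
\end{itemize}
\end{theorem}
\begin{proof}
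Assign orthonormal vectors to the nodes. Suppose the path of $x$ queries $v$ at a node with vector $z$, taking an arc of weight $W$ and declining one of weight $W'$. Put $f_{x,v} := z/\sqrt{W}$ and $g_{x,v} := z \sqrt{W'}$. If $v$ is not queried, let both be zero. Then
\[
	\sum_{v : x_v \neq y_v} \langle f_{x,v}, g_{y,v} \rangle
\]
is $1$ if $x$ and $y$ reach different leaves and $0$ otherwise, since only the node where the paths part contributes. Also, $\sum_v \|f_{x,v}\|^2 = \alpha(x)$ and $\sum_v \|g_{x,v}\|^2 = \beta(x)$. This is a feasible solution to the dual adversary program, so (a) follows from the tightness of the adversary bound \citep{Lee11}.

For (b), put the trees in orthogonal spaces. Give an input to be accepted the vectors $f$ of one accepting tree, and an input to be rejected the sums of the vectors $g$ over all trees. The displayed sum is $1$ for every such pair of inputs, which is all that the program requires of a decision problem.
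\end{proof}

\subsection{Quantum Walks}

Let $\Omega$ be a finite set of \emph{items}, each with \emph{data} that is a function of $x$ computable with $c$ queries. A \emph{state} is a sequence in $\Omega^t$. Replacing a random entry by a random item defines a symmetric Markov chain with spectral gap $1/t$, for which quantum walk search gives the following.

\begin{theorem}[\cite{Magniez11}]\label{thm:walk}
Suppose that, given a state and the data of its items, $C$ queries suffice to decide whether the state is \emph{good}. Then
\[
	\tO\big(t c + \delta^{-1/2} (\sqrt{t}\, c + C)\big)
\]
queries suffice to tell, with bounded error, whether no state or at least a fraction $\delta$ of the states is good.
\end{theorem}

\section{Finding a Rare Subset}
\label{se:rare}

A walk can store more of a list if few of its members are marked, since the marked ones can be located by quantum search. \cite{Belovs12} exploited such sparsity for graph collision. We need a version for lists of subsets.

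\begin{proposition}\label{prop:rare}
Let $1 \leq j < k$ and $n \leq m \leq n^{O(1)}$. Let $F$ be a family of at most $m$ sets of size $j$ such that every edge contains a member of $F$. Let $0 < q \leq 1$, $\ell := \lceil q^{-1/2} \rceil$, and $k\ell \leq r \leq n/\ell$. There is an algorithm with
\[
	\tO\Big(r + \big(m \sqrt{q}\, (n/r)^{k-j}\big)^{1/2}\Big)
\]
queries that, with negligible error, accepts every positive input and rejects every negative input on which at most $qm$ members of $F$ are marked.
\end{proposition}
\begin{proof}
Pad $F$ with dummy members that are never marked, and split it at random into $\lceil m/\ell^2 \rceil$ \emph{buckets} of size $\ell^2$. Call a bucket \emph{full} if it has at least $h := \lceil \log^2 n \rceil$ marked members. If at most $qm$ members are marked, a given bucket is full with probability at most $(q\ell^2)^h/h! \leq 4^h/h!$. Then no bucket is full, except with negligible probability. Also split $N$ into $\lceil n/\ell \rceil$ \emph{blocks} of size at most $\ell$.

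An item is a pair of a bucket and a block. Its data consists of the first $h$ marked members of the bucket (all, if there are fewer) and the values in the block. Repeated quantum search finds this data with $\tO(\ell)$ queries.

Put $t := \lceil r/\ell \rceil \geq k$. Call a state good if one of its buckets is full, or if there is a marked edge such that the data reveals all but at most one of its variables to be marked. A search for the missing variable decides this with $\tO(\sqrt{n})$ queries. On a negative input with no full bucket, no state is good.

Suppose a marked edge $e$ contains $T \in F$. A state is good if it includes the bucket of $T$ and the blocks of $k - j - 1$ fixed variables of $e \setminus T$. Reserving $\lfloor t/k \rfloor$ separate entries for each of these targets, we see that the fraction of good states is at least
\[
	\delta = \Omega\big( (r\ell/m)\,(r/n)^{k-j-1} \big)\,.
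\]
Since $\sqrt{t}\,\ell = O(\sqrt{n})$ and $n/\delta = O(m\sqrt{q}\,(n/r)^{k-j})$, Theorem~\ref{thm:walk} gives the bound.
\end{proof}

\section{Covering by Rectangles}
\label{se:cover}

We now turn to edges whose ends both have a fair chance of being marked. Fix a threshold $\rho \in [1/n, 1]$. Under a given distribution, call $v$ \emph{likely} if $p_v \geq \rho$. For likely $w$ and $v$, not necessarily distinct, define
\[
	c(w,v) := \frac{\Cov(x_w, x_v)}{p_w\, p_v} = \frac{\Pr[x_v = 1 \mid x_w = 1]}{p_v} - 1\,.
\]
With $\phi(z) := \min\{|z|, z^2\}$, define the \emph{influence} of a likely variable $w$ as
\[
	I(w) := \sum_{v \text{ likely}} \phi\big(c(w,v)\big)\,.
\]
Our first step is to make all influences small.

\begin{proposition}\label{prop:learn}
Let $\mu$ be a prior and $1 \leq \lambda \leq \sqrt{n}$. There is a decision tree whose leaf can be found with $\tO(n/\lambda)$ quantum queries, such that with probability at least $0.99$ over $x \sim \mu$ the posterior at the leaf satisfies
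\begin{equation}\label{eq:calm}
	I(w) \leq \lambda/\sqrt{p_w} \quad \text{for all likely } w\,.
\end{equation}
\end{proposition}
\begin{proof}
While the current posterior violates \eqref{eq:calm}, query a violating $w$. As $I(w) > 0$, the value of $x_w$ is not yet determined, so no variable is queried twice. Give the arc for the answer $1$ weight $\sqrt{p_w}$, and the arc for $0$ weight $1/\sqrt{p_w}$. The query then adds the same \emph{price} to $\alpha(x)$ and $\beta(x)$, namely $1/\sqrt{p_w}$ if $x_w = 1$ and $\sqrt{p_w}$ otherwise. Its expected price is at most $2\sqrt{p_w}$.

Consider the potential
\[
	\Phi := \sum_{v \in N} \ln(p_v + \rho)\,,
\]
which lies between $n \ln \rho$ and $n \ln 2$. Let $p'_v$ be the marginal after the query, and $z_v := (p'_v - p_v)/(p_v + \rho) > -1$. Since $\Ex\, z_v = 0$, the expected decrease of $\Phi$ is
\[
	\sum_{v} \Ex\big[z_v - \ln(1 + z_v)\big] \geq \frac{1}{6} \sum_{v} \Ex\, \phi(z_v)\,,
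\]
as $z - \ln(1+z) \geq \phi(z)/6$ for all $z > -1$. If $x_w = 1$ and $v$ is likely, then $|z_v| \geq |c(w,v)|/2$, and so $\phi(z_v) \geq \phi(c(w,v))/4$. The expected decrease is thus at least
\[
	p_w I(w)/24 > \lambda \sqrt{p_w}/24\,,
\]
which is at least $\lambda/48$ times the expected price.

Summing over the tree, the expected total price is at most $P := 48\, n \ln(2/\rho)/\lambda$. Cut every path as soon as its price exceeds $100P$. By Markov's inequality this affects $x \sim \mu$ with probability at most $0.01$. Every path now has price at most $100P + \sqrt{n}$, and Theorem~\ref{thm:tree}(a) applies.
\end{proof}

Next we show that small influences force a cover. We view edges as ordered pairs, and call a set $A \times D$ with $A, D \subseteq N$ a \emph{rectangle}.

\begin{proposition}\label{prop:cover}
Let $a, b \in [\rho, 1]$ and $\tau \geq 1$. Let $U, V \subseteq N$ be such that $p_u \geq a$ for all $u \in U$, while $p_v \geq b$ and $I(v) \leq \Lambda$ for all $v \in V$. Let $G \subseteq U \times V$ consist of pairs that are marked with probability zero. Then $G$ is covered by the following rectangles in $U \times V$:
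\begin{itemize}
\item[(i)] for each $u \in U$, one \emph{star} $\{u\} \times D$ with $|D| \leq \tau/a$;
\item[(ii)] for each integer power of two $\kappa \in [a/4, 1/b]$, at most $\tO(n\kappa/\tau)$ rectangles $A \times D$ with $|A| \leq \Lambda$ and $|D| \leq \Lambda/\phi(\kappa)$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $G_u := \{v : (u,v) \in G\}$. Call $(u,v) \in G$ \emph{supported} if
\[
	\sum_{w \in G_u :\; c(w,v) \geq a/2} c(w,v) \;\geq\; \tau/2\,.
\]

We first cover the unsupported pairs. Fix $u$, let $D$ consist of all $v \in G_u$ with $(u,v)$ unsupported, and assume $D \neq \emptyset$. The random variable
\[
	Z := \frac{1}{|D|} \sum_{v \in D} \frac{x_v}{p_v}
\]
has mean $1$, and it vanishes whenever $x_u = 1$. Hence
\[
	a \leq p_u \leq \Var Z = \frac{1}{|D|^2} \sum_{v, w \in D} c(w,v)\,.
\]
So some $v \in D$ has $\sum_{w \in D} c(w,v) \geq a|D|$. The terms below $a/2$ add up to at most $a|D|/2$, and the others therefore to at least $a|D|/2$. As $(u,v)$ is unsupported, $|D| < \tau/a$. This gives the stars.

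For $w \in V$ and $\kappa > 0$, put
\begin{align*}
	A(w) &:= \{u : (u,w) \in G\}\,,\\
	D_\kappa(w) &:= \{v \in V : c(w,v) \geq \kappa\}\,.
\end{align*}
Every $u \in A(w)$ is likely and has $c(w,u) = -1$. Thus $I(w) \leq \Lambda$ implies both $|A(w)| \leq \Lambda$ and $|D_\kappa(w)| \leq \Lambda/\phi(\kappa)$.

Now let $(u,v)$ be supported. The terms of its sum lie in $[a/2, 1/b]$, so they fall into $L = O(\log n)$ intervals $[\kappa, 2\kappa)$ with $\kappa$ as in (ii). One of the intervals holds at least $\tau/(4L\kappa)$ terms; assign the pair to that $\kappa$. For each $w$ giving such a term, the rectangle $A(w) \times D_\kappa(w)$ contains $(u,v)$.

For a fixed $\kappa$, select each $w \in V$ independently with probability $\min\{1, 12 L \kappa \ln(n)/\tau\}$. A pair assigned to $\kappa$ is missed by all the selected rectangles with probability at most $n^{-3}$. With probability at least $1/2$, the number of selected variables is at most twice its mean. Hence some selection of size $\tO(n\kappa/\tau)$ covers all the pairs assigned to $\kappa$.
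\end{proof}

Within a rectangle, we find all marked variables on one side and then search the other side once.

\begin{proposition}\label{prop:rect}
Let $G \subseteq A \times D$ and $0 < a \leq 1$. There is a collection of weighted trees with $\alpha_i(x) = O(\log n)$ such that some tree accepts exactly when a pair of $G$ is marked. Moreover, let $x$ be random, never mark a pair of $G$, and mark each $u \in A$ with probability at most $2a$. Then the \emph{cost} $\Ex \sum_i \beta_i(x)$ is
\begin{equation}\label{eq:cost}
	O\big(|A| + |D| + |A| \sqrt{a |D|}\big)\,.
\end{equation}
If $|A| = 1$, the cost is also $O(1 + a|D|)$.
\end{proposition}
\begin{proof}
Assume $D \neq \emptyset$. Put $h := \lceil \sqrt{|D|/a}\, \rceil$ and split $A$ into at most $1 + |A|/h$ groups of size at most $h$. Each group $A'$ gets one tree.

The tree first reads all of $A'$. An arc for $0$ has weight $|A'|$, and an arc for $1$ has weight $i + 1$, where $i$ is the number of ones seen before. It then reads the unread variables of $D$ that form a pair of $G$ with a marked variable of $A'$. Here an arc for $0$ has weight $n$, an arc for $1$ has weight $1$, and the tree stops at the first $1$. It accepts if it has seen a marked pair of $G$. On every input, $\alpha(x) \leq 4 + \ln n$.

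If the tree rejects and $X$ variables of $A'$ are marked, then
\[
	\beta(x) \leq 2|A'|(1 + X) + |D| \min\{1, X\}\,.
\]
We have $\Ex X \leq 2a|A'|$, which gives the claim for $|A| = 1$. In general the cost is $O(|A| + a h|A| + (1 + |A|/h)|D|)$, which is \eqref{eq:cost}.
\end{proof}

With $a = 1$ the distribution may be a point mass, so the bounds then hold for every input that marks no pair of $G$.

We can now assemble the algorithm for graph collision. Fix a prior $\mu$ and put
\[
	\rho := n^{-1/7}, \qquad \lambda := n^{5/14}, \qquad \tau := n^{2/7}\,.
\]
First find the leaf of the tree of Proposition~\ref{prop:learn}, using $\tO(n^{9/14})$ queries. Accept if its posterior $\nu$ violates \eqref{eq:calm}. Otherwise run two tests, and accept if either does.

The first test takes the edges with an unlikely end. Apply Proposition~\ref{prop:rare} with $F$ the unlikely variables, $j = 1$, $m = n$, $q = 100\rho$, and $r = n^{9/14}$. Since $m\sqrt{q}\,(n/r) = O(n^{9/7})$, this takes $\tO(n^{9/14})$ queries. Under $\nu$, more than $qn$ unlikely variables are marked with probability at most $0.01$.

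The second test takes the other edges. Split the likely variables into $O(\log n)$ classes by the interval $[2^i\rho, 2^{i+1}\rho)$ that contains $p_v$. Orient each edge from the lower class to the higher, breaking ties arbitrarily. Consider the edges from a class $U$ with interval $[a, 2a)$ to a class $V$ with interval $[b, 2b)$, where $a \leq b$. Cover them by Proposition~\ref{prop:cover} with $\Lambda := \lambda/\sqrt{b}$, and build trees for each rectangle by Proposition~\ref{prop:rect}.

The stars cost $O(n\tau) = O(n^{9/7})$ in total. A rectangle with $\kappa \leq 1$ has $|D| \leq \Lambda/\kappa^2$, so by \eqref{eq:cost} it costs
\[
	O\big(\Lambda/\kappa^2 + \Lambda^{3/2}\sqrt{b}/\kappa\big)\,.
\]
A rectangle with $\kappa > 1$ has $|D| \leq \Lambda/\kappa$. Exchanging the roles of its sides in \eqref{eq:cost}, it costs
\[
	O\big(\Lambda + \Lambda^{3/2}\sqrt{b}/\kappa\big)\,.
\]
There are $\tO(n\kappa/\tau)$ rectangles for each $\kappa$, and $\rho/4 \leq \kappa \leq 1/\rho$. In either case they cost altogether
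\[
	\tO\Big(\frac{n}{\tau} \big(\Lambda/\rho + \Lambda^{3/2}\sqrt{b}\big)\Big)\,.
\]
This is $\tO(n^{9/7})$, because
\begin{align*}
	\Lambda/\rho &\leq \lambda \rho^{-3/2} = n^{4/7}\,,\\
	\Lambda^{3/2}\sqrt{b} &\leq \lambda^{3/2}\rho^{-1/4} = n^{4/7}\,.
\end{align*}

Summing over all $\kappa$ and all pairs of classes, the whole cover has cost $W = \tO(n^{9/7})$. We search it by Theorem~\ref{thm:tree}(b) with $\beta := 100W$, using $\tO(n^{9/14})$ queries. Under $\nu$, the sum $\sum_i \beta_i(x)$ exceeds $\beta$ with probability at most $0.01$.

Every edge belongs to one of the tests, and a test accepts any input that marks one of its edges. So the algorithm is safe. For $x \sim \mu$, the distribution of $x$ given the leaf is $\nu$, so the algorithm accepts with probability at most $0.03 + o(1)$. Proposition~\ref{prop:minimax} completes the proof of our first result.

\begin{theorem}\label{thm:gc}
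For every graph on $n$ vertices, graph collision can be solved with bounded error using $\tO(n^{9/14})$ quantum queries.
\end{theorem}

\section{Formulas of Larger Width}
\label{se:k}

For $k \geq 3$ we distinguish two kinds of edges. If an edge has a rarely marked proper subset, we use Proposition~\ref{prop:rare}, after showing that the list of such subsets can be kept short. Otherwise we let a walk store $k - 2$ of its variables and find the last two with a cover by rectangles.

\begin{theorem}\label{thm:k}
Let $k \geq 3$ and $\epsilon := (9k)^{-(k+1)}$. Every instance of $k$-collision on $n$ variables, and hence every $k$-DNF formula, can be decided with bounded error using $\tO(n^{k/(k+1) - \epsilon})$ quantum queries.
\end{theorem}

We prepare the proof with some notation and two propositions. Put
\[
	s := n^{1/(k+1)}, \quad \eta := n^{-\epsilon}, \quad B := \eta\, n/s\,.
\]
Our target is $\tO(B)$ queries; note that $B^2 = \eta^2 n s^{k-1}$. Let $\rho_0 := 1$, and for $j = 1, \ldots, k$ let
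\[
	\rho_j := (\eta \rho_{j-1})^{8k}, \qquad \sigma_j := \frac{s}{\eta\, \rho_{j-1}^4}\,.
\]
Finally, put $\theta := \rho_{k-1} \leq \eta$. By induction $\rho_j \geq \eta^{(9k)^j}$, and since $40k(k+1) \leq 81k^2$, we get
\begin{equation}\label{eq:theta}
	\theta^{-5k} \leq s^{1/8}\,.
\end{equation}

Fix a posterior $\nu$. Call a nonempty set $S$ with $|S| \leq k$ \emph{rare} if $p(S) < \rho_{|S|}$. Every edge is rare, so we may choose in each edge a minimal rare subset, its \emph{core}.

A \emph{$j$-sample} is a set $R$ that includes each variable independently with probability $1/\sigma_j$. Let $p(S \mid R)$ be the probability that $S$ is marked given the values on $R$. It is a random variable, depending on $R$ and on $x \sim \nu$, with mean $p(S)$. Call $S$ \emph{$j$-unstable} if
\[
	\Var p(S \mid R) \geq \rho_{j-1}^4/2^{k+2}\,.
\]
An edge is \emph{stable} if none of its subsets is $j$-unstable for any $j = 1, \ldots, k$.

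\begin{proposition}\label{prop:count}
The stable edges have at most $n \sigma_j^{j-1}$ distinct cores of size $j$.
\end{proposition}
\begin{proof}
Write $\sigma := \sigma_j$, and let $\deg S$ be the number of these cores that contain $S$. If the claim fails, some variable has degree above $\sigma^{j-1}$. Take a maximal nonempty $S$ with $\deg S > \sigma^{j - |S|}$. A set of size $j$ has degree at most $1$, so $i := j - |S| \geq 1$.

Let $\mathcal{L}$ consist of the $d := \deg S$ sets $T \setminus S$, where $T \supseteq S$ is one of the cores. By maximality, any set $Z$ is contained in at most $d \sigma^{-|Z|}$ members of $\mathcal{L}$. For a $j$-sample $R$, put
\[
	X := \frac{\sigma^i}{d} \sum_{Y \in \mathcal{L} :\; Y \subseteq R} x_Y\,.
\]
Grouping the sets $Y'$ by their intersection with $Y$ gives
\[
	\Ex X^2 \leq \frac{1}{d^2} \sum_{Y, Y' \in \mathcal{L}} \sigma^{|Y \cap Y'|} \leq 2^k\,.
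\]
For each $Y \in \mathcal{L}$, the set $S \cup Y$ is rare, whereas its nonempty proper subsets $S$ and $Y$ are not. Therefore
\begin{align*}
	\Cov(x_S, X) &= \frac{1}{d} \sum_{Y \in \mathcal{L}} \big(p(S \cup Y) - p(S)\,p(Y)\big)\\
	&\leq \rho_j - \rho_{j-1}^2 \leq -\rho_{j-1}^2/2\,.
\end{align*}
Since $X$ is determined by $R$ and the values on $R$, replacing $x_S$ by $p(S \mid R)$ does not change this covariance. By the Cauchy--Schwarz inequality, $S$ is $j$-unstable. But $S$ lies in a stable edge, a contradiction.
\end{proof}

Edges that are their own cores need the cover. To make it independent of the input, we build it from a simulated input $y \sim \nu$, which costs no queries.

\begin{proposition}\label{prop:full}
Given $\nu$, there is an algorithm with $\tO(B)$ queries that, with negligible error, rejects every negative input and accepts every input that marks a stable edge with a core of size $k$.
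\end{proposition}
\begin{proof}
Put
\[
	r := \Big\lfloor \frac{n}{4\sigma_k} \Big\rfloor, \qquad \Lambda := \frac{2560\, n}{r\, \theta^6}\,.
\]
Then $r \leq B\theta^4$, $n/r = O(s/\theta^5)$, and $\Lambda = O(s/\theta^{11})$.

Draw $y \sim \nu$ and a uniform $t \in \{r+1, \ldots, 2r\}$. For $R \subseteq N$, let $\nu_R$ be $\nu$ conditioned on agreeing with $y$ on $R$. Define likely variables and influences under $\nu_R$ with the threshold $\rho = \theta/2$. Let the graph $K_R$ consist of the pairs of likely variables that both have influence at most $\Lambda$ and are never marked together under $\nu_R$.

We walk on sequences of $t + k - 2$ variables, the data being their values in $x$. Let $R$ be the set of entries of a state. The state is good if $x$ marks an edge of the form $C \cup \{u,v\}$ with $C \subseteq R$ and $\{u,v\} \in K_R$. A negative input has no good states.

\emph{Checking a state.}
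Given the data, we must solve graph collision in a known subgraph of $K_R$. Cover it by Proposition~\ref{prop:cover} under $\nu_R$, with $a = b = \theta/2$ and $\tau = \Lambda^{3/4}$. Then apply Proposition~\ref{prop:rect} with its parameter $a$ set to $1$, so that the cost bounds hold for every input without a collision in the subgraph. The stars cost $O(n\tau/\theta)$ in total. There are $\tO(n/(\theta\tau))$ other rectangles, each of cost $O(\Lambda^{3/2}/\theta^2)$. By Theorem~\ref{thm:tree}(b), the check takes
\begin{equation}\label{eq:check}
	\tO\big(n^{1/2} \Lambda^{3/8}\, \theta^{-3/2}\big)
\end{equation}
queries and is correct on all inputs.

\emph{Each edge is often covered.}
Let $e = C \cup \{u, v\}$, with $|C| = k-2$, be a stable edge that is its own core. Let $Q$ be a uniformly random sequence of $t$ variables, and $R$ the union of $C$ and its entries. We claim that, over $y$, $t$, and $Q$,
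\begin{equation}\label{eq:claim}
	\Pr\big[\{u,v\} \in K_R\big] \geq \theta/4\,.
\end{equation}
Let $p'$ and $\Cov'$ refer to $\nu$ conditioned on agreeing with $y$ on $Q$.

First let $S$ be $C \cup \{u\}$ or $C \cup \{v\}$. It is not rare, so $p(S) \geq \theta$. A $k$-sample has at least $2r$ elements with probability at least $1/2$. Given this event, we can generate $Q$ inside the sample, by drawing its pattern of repetitions and filling it with random distinct elements of the sample. Thus $\Var p'(S)$ is at most twice the variance for a $k$-sample, and stability gives $\Var p'(S) \leq \theta^4$. By Chebyshev's inequality,
\begin{equation}\label{eq:high}
	p'(S) \geq \theta/2
\end{equation}
except with probability $4\theta^2$.

Next let $S$ be any set, and reveal uniformly random variables of $y$ one at a time. Revealing $w$ raises the expected square of the conditional probability of $S$ by at least the square of the current covariance of $x_S$ and $x_w$. The total rise is at most $1$. Averaging over $w$ and $t$ gives $\Ex \sum_w \Cov'(x_S, x_w)^2 \leq n/r$. Hence
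\begin{equation}\label{eq:pin}
	\sum_{w \in N} \Cov'(x_S, x_w)^2 \leq 10\, n/r
\end{equation}
except with probability $0.1$.

With probability at least $1/2$, then, \eqref{eq:high} holds for $C \cup \{u\}$ and $C \cup \{v\}$, and \eqref{eq:pin} holds for these two sets and for $C$. This event depends on $y$ only through its values on $Q$. Given such values, $y$ marks $C$ with probability $p'(C) \geq \theta/2$. It remains to check that $\{u,v\} \in K_R$ when all this happens.

In that case $\nu_R$ arises by conditioning further on $x_C = 1$. So $u$ and $v$ are never marked together under $\nu_R$. The marginal of $u$ is $\pi := p'(C \cup \{u\})/p'(C) \geq \theta/2$, and the covariance of $x_u$ and $x_w$ under $\nu_R$ equals
\[
	\frac{\Cov'(x_{C \cup \{u\}}, x_w) - \pi \Cov'(x_C, x_w)}{p'(C)}\,.
\]
By \eqref{eq:pin}, the squares of these covariances add up to at most $160\, n/(r\theta^2)$. Since $\phi(z) \leq z^2$, the influence of $u$ is at most $(2/\theta)^4$ times this, which is $\Lambda$. The same holds for $v$, proving \eqref{eq:claim}.

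\emph{Counting good states.}
Suppose $x$ marks $e$. By \eqref{eq:claim}, with probability at least $\theta/8$ over $y$ and $t$, at least a fraction $\theta/8$ of the sequences $Q$ yield $\{u,v\} \in K_R$. At most a fraction $kt/n \leq \theta/16$ of all sequences meet $C$; discard them. Inserting the elements of $C$ into a remaining sequence gives a good state. This can be done in at least $t^{k-2}$ ways, and all the resulting states are distinct. So the fraction of good states is at least
\[
	\delta := (\theta/16)\, (r/n)^{k-2}\,.
\]

We run the walk of Theorem~\ref{thm:walk} for $O(\theta^{-1}\log n)$ independent choices of $y$ and $t$, and accept if some run does. By \eqref{eq:check} and the bounds on $r$ and $\Lambda$, the number of queries is
\[
	\tO\big(B\theta^3 + \theta^{-4k}\, n^{1/2} s^{(k-2)/2 + 3/8}\big)\,.
\]
The second term equals $B\, \theta^{-4k} \eta^{-1} s^{-1/8}$, which is at most $B$ by \eqref{eq:theta}.
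\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Fix a prior $\mu$. The algorithm works in phases, each of which tests and removes at least half of the remaining edges. There are thus $O(\log n)$ phases. We accept if any test does, and reject when no edges remain. The posterior is conditioned only on the samples described next, not on the tests.

Let $E$ be the family of edges at the start of a phase. While more than half of them are not stable, there is a $j$ such that at least $|E|/(2k)$ edges have a $j$-unstable subset. Draw a $j$-sample, read it classically, and update the posterior.

For $x \sim \mu$, consider the potential
\[
	\Psi := \frac{1}{|E|} \sum_{e \in E} \sum_{S \subseteq e} p(S)^2\,,
\]
which lies in $[0, 2^k]$. Reading $R$ raises the expectation of $p(S)^2$ by $\Var p(S \mid R)$. So the sample raises that of $\Psi$ by $\Omega(\rho_{j-1}^4)$, and its expected size is $n/\sigma_j = B\rho_{j-1}^4$. The phase therefore reads $O(B)$ variables in expectation. We accept if it would read more than $B \log^2 n$.

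Once at least half of the edges are stable, we test the stable ones, grouped by the size $j$ of the core. For $j = k$ we use Proposition~\ref{prop:full}. For $j < k$ we use Proposition~\ref{prop:rare} with $F$ the family of cores and
\[
	m = n\sigma_j^{j-1}, \qquad q = \rho_j \log^2 n, \qquad r = B\,.
\]
Proposition~\ref{prop:count} gives $|F| \leq m$, and \eqref{eq:theta} gives $k\ell \leq r \leq n/\ell$. This test takes $\tO(B)$ queries, because
\begin{align*}
	m \sqrt{\rho_j}\, (n/B)^{k-j}
	&= n\, (s/\eta)^{k-1}\, \rho_{j-1}^{-4(j-1)} (\eta\rho_{j-1})^{4k}\\
	&\leq \eta^2 n s^{k-1} = B^2\,.
\end{align*}
Since cores are rare, more than $qm$ of them are marked with posterior probability at most $1/\log^2 n$.

The algorithm makes $\tO(B)$ queries in all. It is safe, since unless it accepts earlier, every edge eventually enters a test that accepts all inputs marking that edge. For $x \sim \mu$, each phase accepts with probability $O(1/\log^2 n)$, so the algorithm accepts with probability $o(1)$. The theorem follows by Proposition~\ref{prop:minimax}.
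\end{proof}

\section{Concluding remarks}
\label{se:cm}

The exponent $k/(k+1)$, although optimal over large alphabets, is not optimal for Boolean inputs for any $k \geq 2$. Our proofs use the small alphabet through a simple dichotomy. Either a set of variables is rarely marked, and a walk can store it cheaply, or it is marked often enough to create correlations, and these yield a cover.

We have not determined the true exponents. For graph collision a polynomial gap remains between $\tO(n^{9/14})$ and the lower bound $\Omega(\sqrt{n\log n})$ of \cite{Cornelissen26}. The bottleneck in our analysis is formed by variables marked with probability about $n^{-1/7}$, for which the bounds for the decision tree, the walk, and the cover all coincide. For $k \geq 3$ we made no attempt to optimize $\epsilon$. Its rapid decay comes from the thresholds $\rho_j$, and it would be interesting to know whether a gain polynomial in $1/k$ is possible.

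Finally, our results concern queries only. The algorithms are obtained through the minimax theorem and work with posteriors over exponentially many inputs, so the proofs give no useful bound on the running time. It is open whether the same query bounds can be reached by a procedure whose other work is polynomial in the size of the formula.

\end{document}
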